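\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Van}{Van}
\def\ee{\epsilon}
\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\one{{\bf 1}}
\def\zeros{{\cal Z}}
\def\cP{{\cal P}}
\def\Lloc{L^1_{\rm loc}}
\def\Cox{\hfill \Box}

\begin{document}

\begin{titlepage}
\begin{center}
{\large \bf Large deviations for the zeros of the derivative\\ of a random polynomial}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vfill

{\bf ABSTRACT:} \hfill \\[2ex]
Let $f$ be a polynomial of degree $n$ with IID zeros. Its critical points are known to have the same limiting distribution as its zeros, although $z^n-1$ shows that some polynomials are exceptional. We determine what the exceptions look like and how rare they are. When the zeros have a density bounded above and below on a convex body, the empirical distributions $(\mu,\nu)$ of the zeros and the critical points satisfy a large deviation principle at speed $n^2$. The rate is the Coulomb energy of $\mu-\nu$ if the potential of $\mu$ arises from that of $\nu$ by filling valleys to constant levels, and it is infinite otherwise. The same filling condition describes all joint limits along deterministic sequences with bounded zeros. For an arbitrary law of the zeros and any $k=o(n)$, the zero distributions of $f$ and $f^{(k)}$ are exponentially equivalent, so the zeros of $f^{(k)}$ obey Sanov's theorem.
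\vfill
\end{titlepage}

\section{Introduction}

Gauss interpreted the critical points of a polynomial as positions of equilibrium in the field of unit charges placed at its roots. This confines them to the convex hull of the roots, but says little about how they are distributed there. Pemantle and Rivin~\cite{PR} proposed to study their distribution when the roots are random.

Let $X_1,X_2,\ldots$ be IID with law $\rho$ on $\C$, and put
$$f_n(z):=\prod_{j=1}^n (z-X_j).$$
Write $\zeros(f)$ for the empirical distribution of the zeros of a polynomial $f$. Pemantle and Rivin conjectured that $\zeros(f_n')\to\rho$ for every $\rho$, and Kabluchko~\cite{Kab} proved this. The reason cannot be that $\zeros(f')$ is always close to $\zeros(f)$, since all critical points of $z^n-1$ are at the origin. It was suggested in~\cite{PR} that such behavior might be confined to a small set of bad polynomials. That suggestion is the subject of this paper.

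\begin{question}\label{q}
In which ways can the zeros of $f'$ fail to resemble the zeros of $f$, and what is the probability of each kind of failure?
\end{question}

Three examples indicate what the answer should be.

\begin{example}\label{eg:near}
Suppose that $|X_j-e^{2\pi ij/n}|\le e^{-an}$ for all $j\le n$, and fix $r\in(e^{-a},1)$. On $|z|=r$, the function $f_n'/f_n$ differs from $nz^{n-1}/(z^n-1)$ by $O(ne^{-an})$. By Rouch\'e's Theorem, all the critical points lie in $|z|<r$ when $n$ is large. If $\rho$ is uniform on the unit disk or the unit circle, this configuration has probability at least $e^{-Cn^2}$.
\end{example}

\begin{example}
Consider $z^n-1+\sum_{j=1}^{n-1}a_jz^j$ with $|a_j|\le r^{n-j}$, where $r<1$. Its zeros gather on the unit circle, while for typical $a_j$ its critical points gather on the circle $|z|=r$. The allowed coefficients fill a volume $r^{(1+o(1))n^2}$. The exponent $\log(1/r)$ is the energy of opposite unit charges spread over these two circles.
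\end{example}

\begin{example}\label{eg:slow}
Given $a_n\to\infty$, choose increasing integers $n_j$ with $a_{n_j}\ge j+1$. Let $\rho=\sum_{j\ge1}2^{-j}\sigma_j$, where $\sigma_j$ is uniform on the roots of unity of order $n_j$. For $n=n_j$,
$$\P\big(f_n=z^n-1\big)\ge n!\,(2^{-j}/n)^n\ge e^{-na_n}.$$
Thus for general $\rho$ the best possible statement is that failure is superexponentially rare.
\end{example}

We will show that each of these examples is sharp.

\subsection{Some history}

The conjecture was proved in~\cite{PR} under a finite energy hypothesis, by Subramanian~\cite{Sub} for laws on the circle, and in general in~\cite{Kab}. Angst, Malicet and Poly~\cite{AMP} obtained almost sure convergence. For the $k^{th}$ derivative, Byun, Lee and Reddy~\cite{BLR} treated fixed $k$, and Michelen and Vu~\cite{MV} treated $k$ almost as large as $\log n$. Angst, Nguyen and Poly~\cite{ANP} reached $k=o(n/\log n)$ under a dimension condition on $\rho$. Zhu~\cite{Zhu} has now proved almost sure convergence for every $\rho$ and every $k=o(n)$. For $k$ proportional to $n$ see~\cite{OR,Jal}, and for the pairing of individual zeros with critical points see~\cite{KS,OW}. These results describe typical behavior. We know of no earlier large deviation principle for the critical points in this model.

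The closest deterministic work is that of Totik~\cite{Tot}. He showed that the limiting distributions of zeros and critical points agree away from the inner boundary of the support, and that examples in which they differ are rare and unstable.

Several of our tools are borrowed. Comparing the limiting potentials of a function and its derivative, as in Lemma~\ref{lem:plateau}, is a familiar method; see Eremenko and Sodin~\cite{ES} and, for the present problem,~\cite{Zhu}. Coulomb energies enter through Vandermonde determinants, as they do in the large deviation principles of Ben Arous and Zeitouni~\cite{BZ} and Zeitouni and Zelditch~\cite{ZZ}. One difference is that independent roots do not repel, so their discriminant is not under control at speed $n^2$. We overcome this in Lemma~\ref{lem:select}, an analytic counterpart of the count of distinct roots behind the Mason--Stothers theorem.

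\section{Results and Notations}

Throughout, $K\subset\C$ is compact and convex with nonempty interior. The set $\cP(K)$ of probability measures on $K$ carries the Prohorov distance $|\mu-\nu|_P$. For a finite measure $\mu$ of compact support, let
$$U_\mu(z):=\int\log|z-w|\,d\mu(w),\quad V_\mu(z):=\int\frac{d\mu(w)}{z-w},\quad \Sigma(\mu):=\int U_\mu\,d\mu .$$

\begin{defn}
For $\mu,\nu\in\cP(K)$, say that $\mu$ {\bf floods} $\nu$ if $U_\nu\le U_\mu$ everywhere and $U_\mu$ is constant in a neighborhood of each point where $U_\nu<U_\mu$. With $dA$ denoting area, define
$$I(\mu,\nu):=\frac1{2\pi}\int_\C|V_\mu-V_\nu|^2\,dA$$
if $\mu$ floods $\nu$, and $I(\mu,\nu):=\infty$ otherwise.
\end{defn}

If the graph of $U_\nu$ is viewed as a landscape, then $U_\mu$ is obtained by filling some of its valleys with lakes, each to its own level. The integral is the Coulomb energy of $\mu-\nu$, and $I$ vanishes only when $\mu=\nu$. Our main result answers Question~\ref{q}.

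\begin{thm}\label{th:ldp}
Suppose that $\rho\in\cP(K)$ has a density bounded above and below on $K$ by positive constants. Then $\xi_n:=(\zeros(f_n),\zeros(f_n'))$ satisfies the large deviation principle on $\cP(K)^2$ with speed $n^2$ and rate function $I$. That is, $I$ is lower semicontinuous, and for every Borel set $A$,
$$-\inf_{A^\circ}I\le\liminf_{n\to\infty}\frac{\log\P(\xi_n\in A)}{n^2}\le\limsup_{n\to\infty}\frac{\log\P(\xi_n\in A)}{n^2}\le-\inf_{\overline A}I .$$
\end{thm}

The rate does not depend on $\rho$, and it can be evaluated for concrete events.

\begin{cor}\label{cor:disk}
Let $\rho$ be uniform on the unit disk, and let $0<r<R<1$ and $0<\alpha<1$. The probability that the number of critical points of $f_n$ in $|z|\le r$ exceeds the number of its zeros in $|z|<R$ by at least $\alpha n$ is
$$(r/R)^{(\alpha^2+o(1))n^2}.$$
\end{cor}

The speed $n^2$ also makes independence unnecessary in the original conjecture.

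\begin{cor}\label{cor:dep}
If the $n$ roots of $f_n$ have any joint density on $K^n$ that is bounded by $e^{o(n^2)}$, then $|\zeros(f_n)-\zeros(f_n')|_P\to0$ in probability.
\end{cor}

For example, one may start from arbitrary bounded roots and move each independently and uniformly within a disk of radius $e^{-o(n)}$. By Example~\ref{eg:near}, no radius $e^{-an}$ suffices.

Flooding also gives the complete deterministic answer, for higher derivatives as well. We write $\omega^D_w$ for the harmonic measure of a domain $D$ seen from $w$.

\begin{thm}\label{th:limits}
Let $1\le k_n=o(n)$ and $\mu,\nu\in\cP(K)$. There are polynomials $f_n$ of degree $n$, with zeros in $K$, such that $\zeros(f_n)\to\mu$ and $\zeros(f_n^{(k_n)})\to\nu$ if and only if $\mu$ floods $\nu$.

Such a sequence exists with some $\nu\neq\mu$ if and only if $U_\mu$ is constant on a bounded simply connected domain $D$ for which $\mu\ge c\,\omega^D_w$, for some $c>0$ and $w\in D$.
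\end{thm}

Our next result assumes nothing about $\rho$. It strengthens the convergence theorems of~\cite{Kab,AMP,Zhu}, and by Example~\ref{eg:slow} its bound cannot be improved.

\begin{thm}\label{th:sanov}
Let $\rho$ be any probability measure on $\C$, and let $1\le k_n=o(n)$. For every $\ee>0$,
$$\frac1n\log\P\Big(|\zeros(f_n)-\zeros(f_n^{(k_n)})|_P>\ee\Big)\to-\infty .$$
Consequently $\zeros(f_n^{(k_n)})$ converges to $\rho$ almost surely, and it satisfies the large deviation principle with speed $n$ whose rate function is relative entropy with respect to $\rho$.
\end{thm}

The speed $n^2$ returns for laws of positive dimension. In particular it is the true speed for the uniform law on the circle, by Example~\ref{eg:near} and the following theorem.

\begin{thm}\label{th:frostman}
Suppose that $\rho$ has compact support and that, for some $C,a>0$, every disk of radius $r$ has mass at most $Cr^a$. For each $\ee>0$ there is a $c>0$ such that $\P(|\zeros(f_n)-\zeros(f_n')|_P>\ee)\le e^{-cn^2}$ for large $n$.
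\end{thm}

We identify the exact rate at speed $n^2$ only in the setting of Theorem~\ref{th:ldp}. We do not do so for singular laws or for higher derivatives.

\subsection{Facts from potential theory}

We use the following standard results.

\medskip\noindent{\bf (P1)}~\cite[Theorem~4.1.9]{Hor} Let $u_n$ be subharmonic on $\C$ and locally uniformly bounded above. Either $u_n\to-\infty$ locally uniformly, or a subsequence converges in $\Lloc$ to a subharmonic function $u$. Along this subsequence $\Delta u_n\to\Delta u$ vaguely, and $\limsup\max_Fu_n\le\max_Fu$ for every compact set $F$.

\medskip\noindent{\bf (P2)} If $\mu_n\to\mu$ weakly, with supports in one compact set $F$, then $U_{\mu_n}\to U_\mu$ in $\Lloc$ and uniformly on compact sets disjoint from $F$. For probability measures, $U_{\mu_n}-U_\mu\to0$ uniformly on closed sets disjoint from $F$.

\medskip\noindent{\bf (P3)}~\cite[Theorems~3.8.3 and~4.5.1]{Ran} Let $u$ be subharmonic on $\C$, and let $D$ be a domain. At each $z\in\partial D$, the upper limit of $u$ from within $D$ is $u(z)$. If $D$ is bounded and simply connected, with Green function $g_D$, then
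$$u(z)=\int u\,d\omega^D_z-\frac1{2\pi}\int_Dg_D(z,w)\,\Delta u(dw),\qquad z\in D .$$

\medskip\noindent{\bf (P4)} Let $\Omega$ be a bounded open set with simply connected components, and let $\lambda$ be a finite measure on $\Omega$. Its \emph{Green potential} $G\lambda$ equals $\int_Dg_D(\cdot,w)\,d\lambda(w)$ on each component $D$ and is zero off $\Omega$. Its \emph{balayage} is $\widehat\lambda:=\sum_D\int_D\omega^D_w\,d\lambda(w)$. Applying (P3) to $\log|z-\cdot|$ shows that $U_{\widehat\lambda}=U_\lambda+G\lambda$ wherever $U_\lambda$ is finite. Also $\int_\Omega|\nabla G\lambda|^2\,dA=2\pi\int G\lambda\,d\lambda$, whether finite or not; see~\cite{Doob}.

\medskip\noindent{\bf (P5)} (Evans,~\cite[Theorem~5.5.6]{Ran}) A nonempty compact polar set $F$ carries a probability measure $\sigma$ with $U_\sigma=-\infty$ on $F$.

\medskip
We write $\Van(x):=\prod_{i<j}|x_i-x_j|$. The map from the roots $x\in\C^n$ to the coefficients of a monic polynomial is almost everywhere $n!$-to-one and has real Jacobian $\Van(x)^2$. We fix a smooth radial probability density $\chi$ on the unit disk and put $\chi_\ee(z):=\ee^{-2}\chi(z/\ee)$. Finally, $f^{[k]}:=f^{(k)}/k!$, and $\|\cdot\|_B$ is the supremum norm on $B$. When $k=o(n)$, the leading coefficient $\binom nk$ of $f_n^{[k]}$ is $e^{o(n)}$.

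\section{Proof of Theorem~\ref{th:ldp}}

The proof rests on five lemmas. The first two explain why flooding is necessary, the next two construct bad polynomials, and the last is the key to the upper bound.

Given $k$, call a polynomial $f$ of degree $n$ \emph{$(B,\gamma)$-flat} if $\|f-p\|_B\le e^{-\gamma n}\|f\|_B$ for some polynomial $p$ of degree less than $k$.

\begin{lem}\label{lem:plateau}
Let $1\le k=k_n=o(n)$. Let $f_n$ be polynomials of degree $n$ such that $n^{-1}\log|f_n|$ converges in $\Lloc$ to a subharmonic function $u$. Then $n^{-1}\log|f_n^{[k]}|$ is locally uniformly bounded above. Suppose that it converges as in {\rm (P1)} to $v$, where $v\equiv-\infty$ is allowed. Then $v\le u$.

If $v(z)<u(z)$, there are an open disk $B_0$ centered at $z$ and a $\gamma>0$, depending only on $u$, $v$ and $z$, with the following properties. The function $u$ is constant on $B_0$. For each closed disk $B\subset B_0$, the polynomial $f_n$ is $(B,\gamma)$-flat for large $n$. If $k=1$, then $n^{-1}\log|f_n|\to u$ uniformly on $B_0$.
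\end{lem}

\noindent{\sc Proof:} Cauchy's estimate gives $|f_n^{[k]}(z)|\le r^{-k}\max_{|\zeta-z|\le r}|f_n(\zeta)|$. This proves the upper bound. Using (P1) and letting $r\to0$, it also proves $v\le u$.

Suppose that $v(z)<a<u(z)$. Choose $B_0$ of radius at most one with $v<a$ on its closure. For large $n$ we have $|f_n^{[k]}|\le e^{na}$ on $B_0$. Hence the Taylor polynomial $p_n$ of $f_n$ at $z$, of degree less than $k$, satisfies
\begin{equation}\label{eq:taylor}
\|f_n-p_n\|_{B_0}\le e^{na}.
\end{equation}
By the submean inequality, $\liminf n^{-1}\log\|f_n\|_{B_0}\ge u(z)>a$. Therefore the numbers $c_n:=n^{-1}\log\|p_n\|_{B_0}$ are bounded, and $\liminf c_n>a$.

Since $\deg p_n=o(n)$, every subsequential limit of $n^{-1}\log|p_n|-c_n$ is nonpositive on $\C$, hence constant. The constant is zero by (P1). It now follows from~\eqref{eq:taylor} that $n^{-1}\log|f_n|-c_n\to0$ in measure on $B_0$. Thus $c_n\to u(z)$ and $u\equiv u(z)$ on $B_0$. The remaining claims follow from~\eqref{eq:taylor}, with any $\gamma<u(z)-a$; when $k=1$ the polynomial $p_n$ is a constant.
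$\Cox$

\medskip
When $\mu$ floods $\nu$ we will use the notation $u:=U_\mu$, $v:=U_\nu$ and $\Omega:=\{v<u\}$. We put $\varphi:=u-v$ on $\Omega$ and $\varphi:=0$ elsewhere.

\begin{lem}\label{lem:structure}
If $\mu$ floods $\nu$, then $\Omega$ is an open subset of the convex hull of $\supp\mu$, and $\mu(\Omega)=0$. Each component $D$ of $\Omega$ is simply connected, and on $\partial D$ both $u$ and $v$ equal the constant value $c_D$ of $u$ on $D$. Moreover,
\begin{equation}\label{eq:structure}
\varphi=G(\nu|_\Omega),\qquad \mu=\nu|_{\C\setminus\Omega}+\widehat{\nu|_\Omega},\qquad I(\mu,\nu)=\int\varphi\,d\nu .
\end{equation}
\end{lem}

\noindent{\sc Proof:} The set $\Omega$ is open because $u$ is constant near each of its points and $v$ is upper semicontinuous. On $\Omega$ both $\mu$ and $V_\mu$ vanish, whereas $V_\mu\ne0$ outside the convex hull of $\supp\mu$.

By (P3), $u=c_D$ on $\partial D$. This boundary does not meet $\Omega$, so $v=c_D$ there too. Hence $D$ is a component of $\{v<c_D\}$, and it is simply connected by the maximum principle. Applying (P3) to $v$ gives the first identity in~\eqref{eq:structure}. The second follows from (P4) on taking Laplacians. The third follows from (P4) because $|V_\mu-V_\nu|=|\nabla\varphi|$ almost everywhere, and the gradient of the Sobolev function $\varphi$ vanishes almost everywhere on $\{\varphi=0\}$.
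$\Cox$

\medskip
Both bounds use the following smoothing. For compact $L\subset\Omega$ and $3\ee<\dist(L,\partial\Omega)$, put
\begin{equation}\label{eq:lambda}
\lambda:=(\nu|_L)*\chi_\ee,\qquad \tau:=\widehat{\nu|_L}.
\end{equation}
By the mean value property, $\widehat\lambda=\tau$ and $G\lambda\le G(\nu|_L)\le\varphi$. At distance greater than $\ee$ from $L$ we have $G\lambda=G(\nu|_L)$ and $U_\lambda=U_{\nu|_L}$. Since $\varphi$ is superharmonic in $\Omega$,
\begin{equation}\label{eq:smooth}
\int G\lambda\,d\lambda\le\int\varphi\,d\lambda\le I(\mu,\nu),\qquad\lim_{\ee\to0}\int\varphi\,d\lambda=\int_L\varphi\,d\nu .
\end{equation}

Call a pair $(\mu,\nu)$ \emph{regular} if $\nu$ has a smooth density and there are constants $b_1,\ldots,b_s$ and open sets $W_1,\ldots,W_s$, with $s\ge0$, such that:
\begin{itemize}
\item the $W_l$ have disjoint closures, and each is bounded by finitely many disjoint smooth Jordan curves;
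\item $\supp\nu$ and the closures of the $W_l$ lie in the interior of $K$;
\item $\partial W_l$ does not meet $\supp\nu$, and $U_\nu>b_l$ on $\partial W_l$;
\item $U_\mu=\max(U_\nu,b_l)$ on $W_l$, and $U_\mu=U_\nu$ off $\bigcup_lW_l$.
\end{itemize}
In a regular pair, $\mu$ floods $\nu$ and both potentials are continuous.

\begin{lem}\label{lem:approx}
If $\mu$ floods $\nu$, then $(\mu,\nu)$ is a limit of regular pairs $(\mu',\nu')$ with $I(\mu',\nu')\le I(\mu,\nu)$.
\end{lem}

\noindent{\sc Proof:} Contracting toward an interior point of $K$ preserves flooding and the value of $I$. We may therefore assume that both supports, and hence $\overline\Omega$, lie in the interior of $K$.

Take $\eta>0$ and a compact set $L\subset\Omega$. Let $D_1,\ldots,D_s$ be the components that meet $L$. The potential $G(\nu|_L)$ is continuous off $L$ and vanishes off these components. Hence $L\cup\{G(\nu|_L)\ge\eta\}$ is a compact subset of their union. Enclose its part in $D_l$ in a smoothly bounded open set $W_l$ with $\overline{W_l}\subset D_l$.

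By~\eqref{eq:structure}, $\mu-\tau$ is a positive measure, and it gives no mass to $\Omega$. Define
$$\nu':=(\mu-\tau+\nu|_L)*\chi_\ee,\qquad b_l:=c_{D_l}-\eta .$$
For small $\ee$, the support of $\nu'$ lies in the interior of $K$ and avoids each $\partial W_l$. Also $\nu'=\lambda$ on $W_l$, and $U_{\nu'}=c_{D_l}-G\lambda$ on $\overline{W_l}$. In particular $U_{\nu'}>b_l$ on $\partial W_l$. The function equal to $\max(U_{\nu'},b_l)$ on each $W_l$ and to $U_{\nu'}$ elsewhere is therefore subharmonic, and it is the potential of a probability measure $\mu'$. The pair $(\mu',\nu')$ is regular, and by~\eqref{eq:structure} and~\eqref{eq:smooth},
$$I(\mu',\nu')=\int(G\lambda-\eta)^+\,d\lambda\le I(\mu,\nu).$$

As $\ee\to0$ we have $U_{\nu'}\to u-G(\nu|_L)$ and $U_{\mu'}\to u-\min\{G(\nu|_L),\eta\}$ in $\Lloc$. These functions tend to $v$ and $u$ as $L\uparrow\Omega$ and $\eta\to0$.
$\Cox$

\begin{lem}\label{lem:construct}
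Let $(\mu,\nu)$ be regular, and let $1\le k=k_n=o(n)$. There are polynomials $P_n$ of degree less than $n$ with the following property. Let $F_n$ be monic of degree $n$, with zeros in $\supp\nu$, and suppose that $\zeros(F_n)\to\nu$ and $\zeros(F_n^{(k)})\to\nu$. Then $f_n:=F_n+P_n$ has all its zeros in $K$ for large $n$, and
$$\zeros(f_n)\to\mu,\qquad\zeros(f_n^{(k)})\to\nu .$$
\end{lem}

\noindent{\sc Proof:} Fix monic polynomials $R_n$ of degree $n$, with zeros in $\supp\nu$, such that $\zeros(R_n)\to\nu$. Following Hermite's interpolation formula, set
$$P_n(z):=\sum_l\frac{e^{nb_l}}{2\pi i}\int_{\partial W_l}\frac{R_n(\zeta)-R_n(z)}{R_n(\zeta)(\zeta-z)}\,d\zeta .$$
Off $\Gamma:=\bigcup_l\partial W_l$ we then have
$$P_n=\sum_le^{nb_l}\one_{W_l}-R_nH_n,\qquad H_n(z):=\sum_l\frac{e^{nb_l}}{2\pi i}\int_{\partial W_l}\frac{d\zeta}{R_n(\zeta)(\zeta-z)} .$$
Choose $\kappa>0$ with $v>b_l+2\kappa$ on every $\partial W_l$. By (P2), $|H_n(z)|\le e^{-\kappa n}/\dist(z,\Gamma)$ for large $n$. Outside the interior of $K$ we have $|R_n/F_n|=e^{o(n)}$ uniformly, so $|P_n|<|F_n|$ there. Thus the zeros of $f_n$ lie in $K$.

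At each point off $\Gamma$, (P1) and Cauchy's estimate on small disks give
$$\limsup\tfrac1n\log|R_nH_n|\le v-\kappa,\qquad\limsup\tfrac1n\log|(R_nH_n)^{[k]}|\le v-\kappa .$$
On the other hand, $n^{-1}\log|F_n|$ and $n^{-1}\log|F_n^{[k]}|$ both converge to $v$ in $\Lloc$. Differentiation removes the locally constant part of $P_n$. Hence $n^{-1}\log|f_n^{[k]}|\to v$ locally in measure, which gives $\zeros(f_n^{(k)})\to\nu$.

Let $\tilde u$ be a subsequential limit of $n^{-1}\log|f_n|$. The same estimates show that $\tilde u\le u$ almost everywhere, with equality except possibly on the sets $W_l\cap\{v=b_l\}$. On those sets $u=v$, and $v\le\tilde u$ by Lemma~\ref{lem:plateau}. So $\tilde u=u$, and $\zeros(f_n)\to\mu$.
$\Cox$

\medskip
We now prepare the upper bound, for which $k=1$. Fix $\mu,\nu\in\cP(K)$ and a sequence $\delta_n\to0$. With $f:=\prod_i(z-X_i)$, define
$$A_n:=\big\{X\in K^n:\ |\zeros(f)-\mu|_P\le\delta_n,\ |\zeros(f')-\nu|_P\le\delta_n\big\}.$$
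If $\mu$ does not flood $\nu$, then $A_n$ is empty for large $n$, by (P2) and Lemma~\ref{lem:plateau}.

Suppose instead that $\mu$ floods $\nu$ and $\mu\ne\nu$. The error terms below are uniform over $A_n$, because they are valid along every sequence of points chosen from the sets $A_n$. By Lemma~\ref{lem:plateau},
\begin{equation}\label{eq:uniform}
n^{-1}\log|f|\to u\quad\text{uniformly on compact subsets of }\Omega .
\end{equation}
In particular, each compact subset of $\Omega$ eventually contains no $X_i$.

Take a compact $L\subset\Omega$ with $\alpha:=\nu(L)>0$ and $\nu(\partial L)=0$. Such sets exhaust $\Omega$. Let $\lambda$ and $\tau$ be as in~\eqref{eq:lambda}. Fix a sequence $w_1,w_2,\ldots$ of distinct points of $\supp\lambda$ such that
\begin{equation}\label{eq:w}
\frac1m\sum_{j\le m}\delta_{w_j}\to\frac\lambda\alpha,\qquad\frac{\log\Van(w_1,\ldots,w_m)^2}{m^2}\to\frac{\Sigma(\lambda)}{\alpha^2}.
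\end{equation}
Almost every IID sample from $\lambda/\alpha$ will do, by the strong law for $U$-statistics. For $X\in A_n$, let $m=(\alpha+o(1))n$ be the number of critical points of $f$ in $L$, and put $Q(z):=\prod_{j\le m}(z-w_j)$.

The roots of $f$ may be tightly clustered. The next lemma shows that, even so, $m$ of them are as well spread as the measure $\tau$. We write $X_T:=(X_i)_{i\in T}$.

\begin{lem}\label{lem:select}
For every $X\in A_n$ there is a set $T$ of $m$ indices such that
$$\frac1{n^2}\log\frac{\Van(X_T)}{\prod_{i\in T}|Q(X_i)|}\ \ge\ \frac12\Sigma(\tau)-\int U_\lambda\,d\tau-o(1).$$
\end{lem}

\noindent{\sc Proof:} Let $\widetilde Q$ be the monic polynomial of degree $m$ whose zeros are the critical points in $L$. It divides $f'$ and vanishes at no $X_i$. Comparing poles and residues, we find that for $0\le a<m$,
\begin{equation}\label{eq:pf}
\frac{z^a}{\widetilde Q(z)}\,\frac{f'(z)}{f(z)}=\sum_{i=1}^n\frac{X_i^a}{\widetilde Q(X_i)}\,\frac1{z-X_i}.
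\end{equation}
No separation of the $X_i$ is needed for this identity.

Evaluate~\eqref{eq:pf} at $m$ points $z_1,\ldots,z_m$, take the determinant, and expand the right side by the Cauchy--Binet formula. Let $M$ be the maximum of $\Van(X_T)/\prod_{i\in T}|\widetilde Q(X_i)|$ over sets $T$ of size $m$. We obtain
$$\Van(z)\prod_{l=1}^m\left|\frac{f'(z_l)}{f(z_l)\widetilde Q(z_l)}\right|\ \le\ M\prod_{l=1}^m\sum_{i=1}^n\frac1{|z_l-X_i|}.$$

Fix $\theta>0$ and put $\tau_\theta:=\tau*\chi_\theta$. Take logarithms, and average over independent points $z_l$ with law $\tau_\theta/\alpha$. This law has a bounded density, so by Jensen's inequality the product on the right contributes at most $O(n\log n)$. The functions $n^{-1}\log|f|$, $n^{-1}\log|f'|$ and $n^{-1}\log|\widetilde Q|$ converge in $\Lloc$ to $u$, $v$ and $U_{\nu|_L}$. Therefore
$$\frac{\log M}{n^2}\ \ge\ \frac12\Sigma(\tau_\theta)-\int\big(u-v+U_{\nu|_L}\big)\,d\tau_\theta-o(1).$$

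Now let $\theta\to0$. We have $\Sigma(\tau_\theta)\ge\Sigma(\tau)$, and $\int h\,d\tau_\theta\to\int h\,d\tau$ for each subharmonic function $h$. The measure $\tau$ lives on the boundaries of finitely many components of $\Omega$. There $u=v$ is bounded and $U_\tau=U_{\nu|_L}=U_\lambda$ is continuous. This proves the stated bound with $\widetilde Q$ in place of $Q$.

Finally, all the $X_i$ are at distance more than $2\ee$ from $L$ when $n$ is large. By (P2), $|Q(X_i)/\widetilde Q(X_i)|=e^{o(n)}$ uniformly in $i$, which completes the proof.
$\Cox$

\medskip
\noindent{\sc Proof of Theorem}~\ref{th:ldp}: The space $\cP(K)^2$ is compact. By~\cite[Theorem~4.1.11]{DZ}, it suffices to prove matching upper and lower bounds for small neighborhoods of each point $(\mu,\nu)$. The law of $(X_1,\ldots,X_n)$ is within a factor $e^{O(n)}$ of Lebesgue measure on $K^n$, so we estimate volumes.

\smallskip
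\emph{Upper bound.} By a diagonal argument, it is enough to show that for every sequence $\delta_n\to0$,
\begin{equation}\label{eq:upper}
\limsup n^{-2}\log{\rm vol}(A_n)\le-I(\mu,\nu).
\end{equation}
We may assume that $\mu$ floods $\nu$ and $\mu\ne\nu$, and we use the notation above.

Cover $\supp\lambda$ by finitely many half-open squares $S$ of a fine grid, with closures in $\Omega$ and diameters at most one. Choose numbers $a_S>\max_{\overline S}v$, and let $h:=a_S$ on $S$. For large $n$ and $X\in A_n$, (P1) gives $|f'|\le e^{na_S}$ on $S$. Round the value of $f$ at the center of $S$ to a nearest point $y_S$ of the lattice $e^{na_S}(\mathbb Z+i\mathbb Z)$. Then
\begin{equation}\label{eq:box}
|f(w_j)-y_S|\le2e^{nh(w_j)}\qquad\text{whenever }w_j\in S .
\end{equation}
There are $e^{O(n)}$ choices for $m$, for the set $T$ of Lemma~\ref{lem:select}, and for the numbers $y_S$. Fix all of these, and fix the roots $X_i$ with $i\notin T$.

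Consider the holomorphic map $\Phi:X_T\mapsto(f(w_1),\ldots,f(w_m))$ on the resulting section of $A_n$. The fixed roots avoid the $w_j$, and a monic polynomial of degree $m$ is determined by $m$ of its values. Hence $\Phi$ is at most $m!$-to-one. By~\eqref{eq:w} and~\eqref{eq:box}, the image of the section has volume at most $\exp\big(n^2(2\int h\,d\lambda+o(1))\big)$.

Since $\partial f(w_j)/\partial X_i=-f(w_j)/(w_j-X_i)$, Cauchy's determinant formula gives
$$|\det\Phi'|=\Van(w_1,\ldots,w_m)\,\frac{\Van(X_T)}{\prod_{i\in T}|Q(X_i)|}\,\prod_{j\le m}|f(w_j)| .$$
By~\eqref{eq:uniform},~\eqref{eq:w} and Lemma~\ref{lem:select},
\begin{align*}
\frac{\log|\det\Phi'|^2}{n^2}&\ge\Sigma(\lambda)+\Sigma(\tau)-2\int U_\lambda\,d\tau+2\int u\,d\lambda-o(1)\\
&=-\int G\lambda\,d\lambda+2\int u\,d\lambda-o(1).
\end{align*}
The equality holds because $U_\tau-U_\lambda=G\lambda$ vanishes on $\supp\tau$.

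Apply the change of variables formula on each section, integrate over the fixed roots, and sum over the choices. The left side of~\eqref{eq:upper} is then seen to be at most
$$2\int(h-u)\,d\lambda+\int G\lambda\,d\lambda .$$
As $v$ is upper semicontinuous, we may refine the grid and choose the $a_S$ so that $\int h\,d\lambda\to\int v\,d\lambda$. By~\eqref{eq:smooth}, the resulting bound is at most $-\int\varphi\,d\lambda$. Letting $\ee\to0$ and then $L\uparrow\Omega$ gives $-\int\varphi\,d\nu=-I(\mu,\nu)$. This proves~\eqref{eq:upper}, including the case $I(\mu,\nu)=\infty$.

\smallskip
\emph{Lower bound.} By Lemma~\ref{lem:approx} we may assume that $(\mu,\nu)$ is regular. For $Y\in(\supp\nu)^n$ put $F_Y:=\prod_i(z-Y_i)$. Let $S_n$ be the set of those $Y$ for which $\zeros(F_Y)$ and $\zeros(F_Y')$ are within $\delta_n$ of $\nu$ and
$$\log\Van(Y)^2\ge n^2(\Sigma(\nu)-\delta_n).$$
By the law of large numbers and Kabluchko's theorem~\cite{Kab}, $\nu^{\otimes n}(S_n)\to1$ if $\delta_n\to0$ slowly enough. The density of $\nu$ is bounded, so ${\rm vol}(S_n)\ge e^{-O(n)}$. Hence the polynomials $F_Y$ with $Y\in S_n$ fill a volume of at least $\exp\big(n^2(\Sigma(\nu)-o(1))\big)$ in the space of coefficients.

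Translate this set by the polynomial $P_n$ of Lemma~\ref{lem:construct}. Its volume does not change. The resulting polynomials $f$ have their roots $X$ in $K^n$, and $(\zeros(f),\zeros(f'))\to(\mu,\nu)$ uniformly. Truncating the logarithm from below shows that $\log\Van(X)^2\le n^2(\Sigma(\mu)+o(1))$ for these roots. They therefore fill a volume of at least
$$\exp\big(-n^2(\Sigma(\mu)-\Sigma(\nu)+o(1))\big)$$
in $K^n$. Since $\mu(\Omega)=0$,
$$\Sigma(\mu)-\Sigma(\nu)=\int(u-v)\,d\mu+\int(u-v)\,d\nu=I(\mu,\nu),$$
and the theorem is proved.
$\Cox$

\section{Proof of remaining theorems}

\noindent{\sc Proof of Corollary}~\ref{cor:disk}: The event implies that $\xi_n$ lies in the closed set of pairs with $\nu\{|z|\le r\}-\mu\{|z|<R\}\ge\alpha$. Put $h(z):=\min\{1,\log^+(R/|z|)/\log(R/r)\}$. For a pair in this set with finite rate, the Cauchy--Schwarz inequality gives
$$\alpha\le\int h\,d(\nu-\mu)=\frac1{2\pi}\int\nabla h\cdot\nabla\varphi\,dA\le\left(\frac{I(\mu,\nu)}{\log(R/r)}\right)^{1/2}.$$
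This proves the upper bound.

For the lower bound, let $\sigma_t$ be uniform on $|z|=t$, and take $0<r'<r$, $R<R'<1$ and $\alpha<\beta<1$. The measure $\sigma_{R'}$ floods $\beta\sigma_{r'}+(1-\beta)\sigma_{R'}$, with rate $\beta^2\log(R'/r')$. For large $n$, the event occurs whenever $\xi_n$ is in a small fixed neighborhood of this pair. Let $(r',R',\beta)\to(r,R,\alpha)$.
$\Cox$

\medskip
\noindent{\sc Proof of Corollary}~\ref{cor:dep}: The lower semicontinuous function $I$ is bounded away from zero on the compact set $\{|\mu-\nu|_P\ge\ee\}$. By Theorem~\ref{th:ldp}, the corresponding configurations have volume at most $e^{-cn^2}$ for large $n$.
$\Cox$

\medskip
Theorem~\ref{th:sanov} needs two more lemmas. The first is a case of the inverse maximum principle (see~\cite{DP}); we include the short proof.

\begin{lem}\label{lem:polar}
Let $v\le u$ be subharmonic on $\C$, with $v\not\equiv-\infty$. Then $\Delta v(F)\ge\Delta u(F)$ for every compact polar set $F$.
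\end{lem}

\noindent{\sc Proof:} Take $\sigma$ from (P5), and a smooth compactly supported function $\theta\ge0$ equal to one near $F$. The continuous functions $\zeta_t:=-t^{-1}\theta\max(U_\sigma,-t)$ converge boundedly to $\one_F$ as $t\to\infty$. The maximum is subharmonic, and for large $t$ it equals the smooth function $U_\sigma$ near $\supp\nabla\theta$. Hence $\Delta\zeta_t\le(C/t)\,dA$. Mollifying $u-v\ge0$, integrating by parts and passing to the limit, we get
$$\int\zeta_t\,d(\Delta u-\Delta v)\le\frac Ct\int_{\supp\theta}(u-v)\,dA .$$
Let $t\to\infty$.
$\Cox$

\medskip
Put $\ell(z):=\log^+(1/|z|)$. Call points $x_1,\ldots,x_m$ \emph{$t$-separated} if $\sum_{j\ne i}\ell(x_i-x_j)\le t$ for every $i$. The next lemma says that in a flat polynomial, a small separated family of roots is almost determined by the other roots.

\begin{lem}\label{lem:rigid}
Fix a closed disk $B$, a compact set $E$ and $\gamma>0$. There is a $\delta_0>0$ such that the following holds when $n$ is large and $1\le k\le m\le\delta_0n$. For each polynomial $f_0$ of degree $n-m$ there are points $y_1,\ldots,y_m$ with this property: if $x_1,\ldots,x_m\in E$ are $(\gamma n/4)$-separated and $f_0\prod_i(z-x_i)$ is $(B,\gamma)$-flat, then all but at most $k-1$ of the $x_i$ lie within $e^{-\gamma n/8}$ of some $y_j$.
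\end{lem}

\noindent{\sc Proof:} We may assume that such tuples $x$ exist. For each of them write $q:=\prod_i(z-x_i)$ and $f:=f_0q$, and let $p$ be as in the definition of flatness. The norms $\|f\|_B$ have a positive infimum, since $E^m$ is compact. Let $y$ be one of the tuples for which the norm is at most twice this infimum, and denote its polynomials by $\tilde q,\tilde f,\tilde p$. The constants $C$ below depend only on $B$ and $E$.

Since $f\tilde q=\tilde fq$, we have
$$p\tilde q-\tilde pq=(p-f)\tilde q-(\tilde p-\tilde f)q .$$
Also $\|\tilde f\|_B\le2\|f\|_B\le4\|p\|_B$. The left side is therefore at most $C^me^{-\gamma n}\|p\|_B$ in modulus on $B$. Its degree is less than $2m$, so the same bound holds on $E$ with a larger $C$. In particular,
\begin{equation}\label{eq:rigid}
|p(x_i)\tilde q(x_i)|\le C^me^{-\gamma n}\|p\|_B\qquad(1\le i\le m).
\end{equation}

Suppose that $|p(x_i)|\le e^{-\gamma n/2}\|p\|_B$ for $k$ indices $i$. Lagrange interpolation at these separated points gives $\|p\|_B\le kC^ke^{-\gamma n/4}\|p\|_B$, which is impossible when $\delta_0$ is small. So for all but $k-1$ indices,~\eqref{eq:rigid} gives $|\tilde q(x_i)|\le C^me^{-\gamma n/2}$.

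The separation of $y$ gives $|\tilde q'(y_j)|\ge e^{-\gamma n/4}$. From the partial fraction expansion of $1/\tilde q$ we conclude that, for these indices,
$$\min_j|x_i-y_j|\le me^{\gamma n/4}|\tilde q(x_i)|\le mC^me^{-\gamma n/4}\le e^{-\gamma n/8}. \eqno\Box$$

\medskip
Let $\beta_E(r)$ be the largest $\rho$-measure of the intersection of $E$ with a closed disk of radius $r$. Let ${\cal R}_n(B,\gamma,E,m)$ be the event that $f_n$ is $(B,\gamma)$-flat and has $m$ roots in $E$ that are $(\gamma n/4)$-separated. Choose the indices of these $m$ roots, condition on the others, and apply Lemma~\ref{lem:rigid}. Under the hypotheses of that lemma, we get
\begin{equation}\label{eq:R}
\P\big({\cal R}_n(B,\gamma,E,m)\big)\le4^n\big(m\,\beta_E(e^{-\gamma n/8})\big)^{m-k+1}.
\end{equation}

\medskip
\noindent{\sc Proof of Theorem}~\ref{th:sanov}: Fix $\ee,M>0$, and write $k=k_n$. Call a configuration of roots \emph{bad} if $|\zeros(f_n)-\zeros(f_n^{(k)})|_P>\ee$. We will show that this has probability at most $3e^{-Mn}$ for large $n$.

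\smallskip
\emph{Step 1: splitting $\rho$.} Let $N:=\{z:\int\ell(z-w)\,d\rho(w)=\infty\}$. This Borel set is polar, since locally it is the set where a potential equals $-\infty$. For $z\notin N$,
$$\psi_r(z):=\int_{|w-z|\le r}\ell(z-w)\,d\rho(w)\to0\qquad\text{as }r\to0 .$$
By Egorov's theorem there are compact sets $N_j\subset N$ and increasing compact sets $E_j$, with $\psi_r\to0$ uniformly on each $E_j$, such that
$$\rho\big(\C\setminus(N_j\cup E_j)\big)\le(e^{-M-j}/2)^j .$$
For each $E=E_j$, the uniform convergence implies that
\begin{equation}\label{eq:E}
C_E:=\sup_{y\in E}\int\ell(x-y)\,d\rho(x)<\infty,\qquad\lim_{r\to0}\beta_E(r)\log\frac1r=0 .
\end{equation}
Let ${\cal G}_n$ be the event that, for every $j\ge1$, at most $n/j$ roots lie outside $N_j\cup E_j$. A union bound gives $\P({\cal G}_n^c)\le\sum_je^{-(M+j)n}\le e^{-Mn}$.

\smallskip
\emph{Step 2: a deterministic claim.} Enumerate the closed disks with rational center and radius as $B_1,B_2,\ldots$. We claim that there is a $J$ such that, for $n\ge J$, every bad configuration in ${\cal G}_n$ satisfies both of the following.
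\begin{itemize}
\item[(i)] At least $n/J$ of the roots lie in $E_J$.
\item[(ii)] The polynomial is $(B_j,1/J)$-flat for some $j\le J$.
\end{itemize}
If not, choose a counterexample $f$, of degree $n\ge J$, for each $J$. We pass to subsequences freely. The definition of ${\cal G}_n$ makes the measures $\zeros(f)$ tight, so they converge to a probability measure $\mu$.

Divide $f$ by $\prod_i\max(1,|X_i|)$. Then $n^{-1}\log|f|$ is at most $\log(1+|z|)$ and has mean zero on the unit circle. By (P1) it converges to a subharmonic function $u$ with $\Delta u=2\pi\mu$. Let $v$ be as in Lemma~\ref{lem:plateau}. Since $u$ is not constant, that lemma shows that $v\not\equiv-\infty$. Thus $\zeros(f^{(k)})$ converges vaguely to $\nu:=\Delta v/2\pi$, which has mass at most one.

The inequality $\nu\ge\mu$ must fail. Otherwise $\nu=\mu$ and the convergence is weak, which contradicts badness. In particular $v\ne u$, so (ii) holds for large $J$ by Lemma~\ref{lem:plateau}. Therefore (i) fails for large $J$. For fixed $j$, at least $n-n/j-n/J$ roots then lie in the closed set $N_j$, and so $\mu(N_j)\ge1-1/j$. Hence $\mu$ is carried by the polar set $N$. Lemma~\ref{lem:polar} and inner regularity now give $\nu\ge\mu$. This contradiction proves the claim.

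\smallskip
\emph{Step 3: finding separated roots.} Put $\gamma:=1/J$, $E:=E_J$ and $m:=\lfloor\delta n\rfloor$. Here $\delta<\gamma/4$ is a small constant, chosen so that Lemma~\ref{lem:rigid} applies to each of $B_1,\ldots,B_J$.

Examine $X_1,\ldots,X_n$ in order, stopping once $2m$ of them have been kept. Ignore $X_i$ if it is not in $E$. Otherwise keep it if the sum of $\ell(X_i-X_j)$ over the points $X_j$ already kept is at most $\gamma n/16$, and reject it if not. By~\eqref{eq:E} and Markov's inequality, the conditional probability of a rejection at any step is at most $32\delta C_E/\gamma$.

If (i) holds and fewer than $2m$ points are kept, then there are at least $\gamma n/2$ rejections. When $\delta$ is small enough, this has probability at most
$$2^n(32\delta C_E/\gamma)^{\gamma n/2}\le e^{-Mn}.$$
If $2m$ points are kept, the sum of $\ell(X_i-X_j)$ over their ordered pairs is at most $m\gamma n/4$. By Markov's inequality, $m$ of them are $(\gamma n/4)$-separated.

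\smallskip
\emph{Step 4: conclusion.} We have shown that
$$\P(\text{bad})\le2e^{-Mn}+\sum_{j\le J}\P\big({\cal R}_n(B_j,\gamma,E,m)\big).$$
By~\eqref{eq:E}, $m\,\beta_E(e^{-\gamma n/8})\to0$, while $m-k\sim\delta n$. So~\eqref{eq:R} shows that the last sum is at most $e^{-Mn}$ for large $n$.

As $M$ was arbitrary, the first assertion follows. Almost sure convergence is a consequence of the Borel--Cantelli lemma. The large deviation principle follows from Sanov's theorem for $\zeros(f_n)$, because exponentially equivalent sequences obey the same principle~\cite[Theorems~6.2.10 and~4.2.13]{DZ}.
$\Cox$

\medskip
\noindent{\sc Proof of Theorem}~\ref{th:limits}: Flooding is necessary by (P2) and Lemma~\ref{lem:plateau}. If $(\mu,\nu)$ is regular, let $F_n$ have IID roots with law $\nu$. By Theorem~\ref{th:sanov}, almost every such sequence satisfies the hypotheses of Lemma~\ref{lem:construct}, and that lemma supplies the polynomials $f_n$. The general case follows from Lemma~\ref{lem:approx} by a diagonal argument.

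If $\mu$ floods some $\nu\ne\mu$, then by~\eqref{eq:structure} some component $D$ of $\Omega$ has $\nu(D)>0$, and $\mu\ge\widehat{\nu|_D}$. Harnack's inequality gives $\mu\ge c\,\omega^D_w$. Conversely, given $D$, $c$ and $w$ as in the statement, $D$ lies in $K$ because $V_\mu$ vanishes on it. Put $\nu:=\mu-c\,\omega^D_w+c\,\delta_w$. Then $U_\nu=U_\mu-c\,g_D(\cdot,w)$ on $D$ and $U_\nu=U_\mu$ elsewhere, so $\mu$ floods $\nu$.
$\Cox$

\medskip
\noindent{\sc Proof of Theorem}~\ref{th:frostman}: Let $K$ be a disk containing $\supp\rho$. By compactness, it suffices to treat one pair $\mu\ne\nu$ in which $\mu$ floods $\nu$. We must show that $\P(X\in A_n)\le e^{-cn^2}$ for large $n$, with $c>0$ independent of the sequence $\delta_n$.

By Lemma~\ref{lem:plateau}, there are $B$ and $\gamma$, depending only on the pair, such that all polynomials arising from $A_n$ are $(B,\gamma)$-flat for large $n$. Fix $L$ and $\lambda$ as in Lemma~\ref{lem:select}. The roots stay a fixed distance from $\supp\lambda$, so that lemma provides a set $T$ of at least $\alpha n/2$ indices with
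$$\sum_{i\ne j\in T}\ell(X_i-X_j)\le C'n^2 .$$
For a uniformly chosen subset of $T$ of size $2\lfloor\delta n\rfloor$, the corresponding sum has mean at most $C''\delta^2n^2$. If $\delta$ is small, Markov's inequality then gives $\lfloor\delta n\rfloor$ roots that are $(\gamma n/4)$-separated.

Thus $X\in A_n$ implies the event ${\cal R}_n(B,\gamma,K,\lfloor\delta n\rfloor)$. Since $\beta_K(r)\le Cr^a$, the bound~\eqref{eq:R} with $k=1$ shows that this event has probability at most $e^{-cn^2}$.
$\Cox$

\end{document}
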